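\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tg}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\IIC}{\mathsf{IIC}}
\newcommand{\FETIC}{\mathsf{FETIC}}

\title{The first exceptional time of dynamical percolation and the Incipient Infinite Cluster: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hammond, Pete and Schramm proved that in critical dynamical percolation, on the sites of the triangular lattice or the bonds of $\Z^2$, the configuration seen when the origin first percolates is not distributed as Kesten's Incipient Infinite Cluster. We give a short proof, based on Harris' inequality and the strong Markov property, which uses no planar geometry and no arm or near-critical estimates. It shows that the two laws already differ in the distribution of the number of open bits in any large ball. We also derive from a single identity their companion result that a typical exceptional time does produce the Incipient Infinite Cluster.
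\end{abstract}

\tableofcontents

\section{Introduction}\label{s.intro}

By {\bf critical percolation} we mean either site percolation on the triangular lattice $\Tg$ or bond percolation on $\Z^2$, with each bit (site or bond) open independently with probability $1/2$; see \cite{Grimmett} for background. Everything below applies to both models. In each of them, all open clusters are almost surely finite.

{\bf Dynamical percolation}, due to H\"aggstr\"om, Peres and Steif \cite{HaPeSt} and independently to Benjamini, is the stationary process $(\omega_t)_{t\ge0}$ in which every bit is refreshed by a fair coin toss at rate one. Although $\omega_t$ is critical percolation for each fixed $t$, there are almost surely {\bf exceptional times} when the open cluster of the origin is infinite. This was shown by Schramm and Steif \cite{SchSt} for $\Tg$, and by Garban, Pete and Schramm \cite{GPS} for $\Z^2$.

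An older way to make that cluster infinite is to condition on its being large. This gives the {\bf Incipient Infinite Cluster}, whose existence is a theorem of Kesten \cite{KestenIIC}.

\begin{definition}\label{d.IIC}
Write $\pi$ for the law of critical percolation, and $\{0\lra n\}$ for the event that an open path joins the origin to distance $n$. Then $\IIC$ is the weak limit of $\pi(\,\cdot\mid 0\lra n)$ as $n\to\infty$.
\end{definition}

Hammond, Pete and Schramm \cite{HPS} compared these two sources of infinite clusters. They found that a typical exceptional time yields the $\IIC$, while the first one does not. Most of the work in \cite{HPS} goes into the second statement, and our purpose is to give it an elementary proof.

\subsection{The configuration at the first exceptional time}

\begin{definition}\label{d.FETIC}
The first exceptional time is $\tau:=\inf\{t\ge0: 0\lra\infty\text{ in }\omega_t\}$. We write $\FETIC$ for the law of $\omega_\tau$.
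\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{HPS}}]\label{t.main}
On both $\Tg$ and $\Z^2$, we have $\FETIC\ne\IIC$.
\end{theorem}

The proof in \cite{HPS} works in a large ball, where the density of one law with respect to the other is expressed through the number of pivotals and a mean reconnection time. A surgery that thins the cluster near the origin is then shown to increase this mean, uniformly in the size of the ball. That step draws on arm estimates, Kesten's near-critical theory, the decorrelation bounds of \cite{GPS}, moment bounds for the local time, and the exponential tail of $\tau$ proved in \cite{HMP}. We know of no other proof in the literature.

We will instead integrate one explicit function against the two measures. Let $B_r$ be the set of bits in the ball of radius $r$ about the origin, and let $K_r$ be the number of open bits in $B_r$. Put
\begin{equation}\label{e.F}
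F_r:=2\int_0^{1/2}(1+e^{-t})^{K_r}\,(1-e^{-t})^{|B_r|-K_r}\,\dd t\,.
\end{equation}
We write $\nu(f)$ for $\int f\,\dd\nu$, and set $\alpha(r):=\pi(0\lra r)$, which tends to $0$ as $r\to\infty$.

\begin{theorem}[Counting open bits]\label{t.count}
For every $r\ge1$,
\[
\FETIC(F_r)\le 1+2\,\E\tau<\infty
\qquad\text{and}\qquad
\IIC(F_r)\ge \alpha(r)^{-1/2}\,.
\]
\end{theorem}

Theorem~\ref{t.main} follows by taking $r$ large. Since $F_r$ is an increasing function of $K_r$, we also learn that $K_r$ has different laws under the two measures for every large $r$, and that $\FETIC$ does not stochastically dominate $\IIC$. We do not settle the conjecture of \cite{HPS} that the measures are mutually singular.

The idea is to let the dynamics continue for half a unit of time, and to measure how long $B_r$ is \emph{completely open}. The function $F_r$ is the mean of this occupation time given the starting configuration, divided by its mean in equilibrium. A process started from $\FETIC$ is a piece of the stationary process, and the wait for that piece has finite mean; this will keep the ratio bounded. For a process started from $\IIC$, the ratio is an average of the density of $\IIC$ in $B_r$ under supercritical product measures, and it diverges.

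Bounding occupation times after a hitting time in this way is a classical device in the potential theory of Markov chains; compare the occupation measure identities in \cite[Chapter 2]{AF}. A suggestion of Sznitman, recorded in \cite[Section 1.1]{HPS}, also points to potential theory, as a way to study an equilibrium measure in place of $\FETIC$. We credit the sources of the other ingredients where they appear.

\subsection{The configuration at a typical exceptional time}

Let $M_r$ be the density of $\IIC$ with respect to $\pi$ when both are restricted to $B_r$. By Bayes' rule,
\begin{equation}\label{e.M}
M_r(\zeta)=\lim_{n\to\infty}\frac{\pi\big(0\lra n\bigm|\omega=\zeta\text{ on }B_r\big)}{\alpha(n)}\,.
\end{equation}
The {\bf local time} of \cite{HPS} is the limit of the random measures $\mu_r(\dd s):=M_r(\omega_s)\,\dd s$. To have both halves of the comparison in one place, we also prove the following.

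\begin{theorem}[Sampling from the local time; {\cite[Theorems 1.6--1.8]{HPS}}]\label{t.typical}
There is a random measure $\mu$ such that $\mu_r(I)\to\mu(I)$, almost surely and in $L^2$, for every bounded interval $I$. Moreover:
\begin{itemize}
\item[{\bf (a)}] Almost surely, $\mu[0,T]>0$ for all large $T$, and the conditional law, given the process, of the configuration at a time drawn from $\mu|_{[0,T]}/\mu[0,T]$ tends to $\IIC$ as $T\to\infty$.
\item[{\bf (b)}] Fix $T>0$. If the process is size-biased by $\mu[0,T]$, and a time is then drawn from $\mu|_{[0,T]}/\mu[0,T]$, the configuration at that time has law $\IIC$.
\item[{\bf (c)}] Let $\Pi$ be a Poisson process of intensity $\mu$. Under the Palm version of $(\omega,\Pi)$, the configuration at time zero has law $\IIC$.
\end{itemize}
\end{theorem}

\subsection{Organization of the paper}

The next subsection lists the facts that we take as known. Section~\ref{s.FETIC} contains the whole proof of Theorems~\ref{t.main} and~\ref{t.count}. Section~\ref{s.IIC} proves Theorem~\ref{t.typical}. Neither of these two sections uses the other, and neither relies on a result of \cite{HPS}.

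\subsection{Notation and background}\label{ss.background}

Distance is graph distance on $\Tg$ and $\ell^\infty$ distance on $\Z^2$, and a bond belongs to $B_r$ when both its endpoints are within distance $r$ of the origin. The event $\{0\lra r\}$ is increasing and is determined by $B_r$. As $r\to\infty$, these events shrink to $\{0\lra\infty\}$, which is therefore closed in the product topology. We write $\pi_p$ for the product measure with parameter $p$, so that $\pi=\pi_{1/2}$. If $f$ is an increasing function of the configuration, then $\pi_p(f)$ is non-decreasing in $p$. A function is {\bf local} if it depends on finitely many bits.

\medskip
\noindent{\bf Input from percolation.} Section~\ref{s.FETIC} uses three qualitative facts. Two of them are needed just to state Theorem~\ref{t.main}: the limit in Definition~\ref{d.IIC} exists \cite{KestenIIC}, and $\tau<\infty$ almost surely \cite{SchSt,GPS}. The third is that $\alpha(r)\to0$ \cite{Harris,KestenBook}.

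\medskip
\noindent{\bf Harris' inequality.} If $X$ is a bounded increasing function of countably many independent bits, and $Y$ is a bounded decreasing function of them, then $\E(XY)\le\E X\,\E Y$; see \cite{Harris} or \cite[Section 2.2]{Grimmett}.

\medskip
\noindent{\bf Clocks and coins.} Give each bit $i$ a rate one Poisson counting process $N_i$, its clock, and a sequence $\xi_{i,0},\xi_{i,1},\dots$ of fair $\{0,1\}$-valued coins, all independent. We realize the dynamics as
\begin{equation}\label{e.coins}
\omega_t(i):=\xi_{i,N_i(t)}\,,
\end{equation}
where $1$ means open. The symbols $\P$ and $\E$ refer to this stationary process, and $\E_\zeta$ to the process started from $\zeta$. It is a right-continuous Feller process, so the strong Markov property holds at $\tau$, the hitting time of a closed set \cite[Chapters 7 and 19]{Kallen}. As usual, sigma-algebras are completed.

\medskip
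\noindent{\bf The spectral gap.} Let $P_tg(\zeta):=\E_\zeta\, g(\omega_t)$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$. The functions $\chi_S(\omega):=\prod_{i\in S}(2\omega(i)-1)$, for $S$ a finite set of bits, form an orthonormal basis, and $P_t\chi_S=e^{-t|S|}\chi_S$. Hence
\begin{equation}\label{e.gap}
\|P_tg\|\le\|g\|\qquad\text{and}\qquad\|P_tg-\pi(g)\|\le e^{-t}\|g\|\,.
\end{equation}

\section{$\FETIC$ differs from $\IIC$}\label{s.FETIC}

\subsection{The argument in outline}

We need one estimate for each measure, and the integrability of $\tau$.

\begin{proposition}[Waiting gains only a constant]\label{p.upper}
If $f\ge0$ is local and increasing, then for every $T>0$,
\[
\int_0^T\FETIC(P_tf)\,\dd t\le (T+\E\tau)\,\pi(f)\,.
\]
\end{proposition}

\begin{proposition}[Conditioning gains much more]\label{p.lower}
If $3/4\le p\le1$, then $\pi_p(M_r)\ge\alpha(r)^{-1/2}$ for every $r\ge1$.
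\end{proposition}

\begin{lemma}[The wait is short]\label{l.mean}
We have $\E\tau<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{t.count} and~\ref{t.main}, given these three statements]
Let
\[
f_r:=2^{|B_r|}\,\one\{\text{every bit of }B_r\text{ is open}\}\,.
\]
This function is local and increasing, and $\pi(f_r)=1$. Set $p_t:=(1+e^{-t})/2$. A bit is open at time $t$ with probability $p_t$ if it starts open, and with probability $1-p_t$ if it starts closed. Therefore
\begin{equation}\label{e.kernel}
P_tf_r=(2p_t)^{K_r}\,(2-2p_t)^{|B_r|-K_r}\,,
\end{equation}
so that $F_r=2\int_0^{1/2}P_tf_r\,\dd t$. Proposition~\ref{p.upper} with $T=1/2$ and Lemma~\ref{l.mean} now give
\[
\FETIC(F_r)\le1+2\,\E\tau<\infty\,.
\]

The right-hand side of (\ref{e.kernel}) is also the density of $\pi_{p_t}$ with respect to $\pi$ on $B_r$. For $t\le1/2$ we have $p_t\ge3/4$, so Proposition~\ref{p.lower} gives
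\[
\IIC(P_tf_r)=\pi(M_r\cdot P_tf_r)=\pi_{p_t}(M_r)\ge\alpha(r)^{-1/2}\,.
\]
Averaging over $t\in[0,1/2]$ completes the proof of Theorem~\ref{t.count}. As $\alpha(r)\to0$, we have $\FETIC(F_r)<\IIC(F_r)$ for all large $r$, which proves Theorem~\ref{t.main}.
\end{proof}

\subsection{Occupation times after the first exceptional time}

Correlation inequalities for the dynamics appear in both \cite{HMP} and \cite{HPS}. The case that we need is Harris' inequality for the coins.

\begin{proof}[Proof of Proposition~\ref{p.upper}]
By the strong Markov property, and since $f\ge0$,
\begin{equation}\label{e.occupation}
\int_0^T\FETIC(P_tf)\,\dd t=\E\int_\tau^{\tau+T}f(\omega_s)\,\dd s
\le\int_0^\infty\E\big(f(\omega_s)\,\one\{\tau>s-T\}\big)\,\dd s\,.
\end{equation}
Fix $s$ and condition on all the clocks. By (\ref{e.coins}), the conditional law of $\omega_s$ is $\pi$. Thus $f(\omega_s)$ is an increasing function of the coins, with conditional mean $\pi(f)$ whatever the clocks are. Changing coins from $0$ to $1$ can only enlarge the set of exceptional times, so $\one\{\tau>s-T\}$ is a decreasing function of the coins. Applying Harris' inequality and then averaging over the clocks, we get
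\[
\E\big(f(\omega_s)\,\one\{\tau>s-T\}\big)\le\pi(f)\,\P(\tau>s-T)\,.
\]
Insert this in (\ref{e.occupation}), and note that $\int_0^\infty\P(\tau+T>s)\,\dd s=T+\E\tau$.
\end{proof}

\subsection{The density of the $\IIC$ above criticality}

The next argument is a version for functions of the classical inequality $\pi_{p^2}(A)\le\pi_p(A)^2$ for increasing events $A$; see \cite[Section 2.5]{Grimmett}.

\begin{proof}[Proof of Proposition~\ref{p.lower}]
By (\ref{e.M}), the function $M_r$ is non-negative and increasing, and it vanishes outside $\{0\lra r\}$. Being a probability density, it satisfies, by Cauchy--Schwarz,
\[
1=\pi\big(M_r\,\one\{0\lra r\}\big)^2\le\pi(M_r^2)\,\alpha(r)\,.
\]
Let $\zeta$ and $\zeta'$ be independent samples of $\pi_p$. Their pointwise minimum $\zeta\wedge\zeta'$ has law $\pi_{p^2}$, and $p^2\ge1/2$. Using the monotonicity of $M_r$ twice,
\[
\pi_p(M_r)^2=\E\big(M_r(\zeta)\,M_r(\zeta')\big)\ge\E\big(M_r(\zeta\wedge\zeta')^2\big)
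=\pi_{p^2}(M_r^2)\ge\pi(M_r^2)\ge\frac1{\alpha(r)}\,.\qedhere
\]
\end{proof}

\subsection{The mean waiting time}

Lemma~\ref{l.mean} is due to Hammond, Mossel and Pete \cite{HMP}, who adapted a spectral gap argument going back to \cite{AKS}. Here is a brief proof along the same lines.

\begin{proof}[Proof of Lemma~\ref{l.mean}]
For bounded $g$, put $Q_tg(\zeta):=\E_\zeta\big(g(\omega_t)\,\one\{\tau>t\}\big)$. These operators preserve order, and they form a semigroup by the Markov property. Since $|Q_tg|\le P_t|g|$, we have $\|Q_tg\|\le\|g\|$. Since $0\le Q_t1\le1$, we have $\|Q_t1\|^2\le\pi(Q_t1)=\P(\tau>t)$. For $g\ge0$,
\[
0\le Q_{2t}g\le Q_tP_tg=\pi(g)\,Q_t1+Q_t\big(P_tg-\pi(g)\big)\,,
\]
and so, by (\ref{e.gap}),
\[
\|Q_{2t}g\|\le\big(\P(\tau>t)^{1/2}+e^{-t}\big)\,\|g\|\,.
\]
As $\tau$ is almost surely finite, we may fix $t$ so that the factor in parentheses is at most $1/2$. Then $\P(\tau>2kt)\le\|Q_{2t}^k1\|\le2^{-k}$ for every integer $k\ge0$, whence $\E\tau\le4t$.
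\end{proof}

The proof of Theorems~\ref{t.main} and~\ref{t.count} is now complete.

\section{Recovering the Incipient Infinite Cluster}\label{s.IIC}

In this section only, we use the correlation bound from which \cite[Section 9]{GPS} obtains exceptional times. For either lattice, there are $C<\infty$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{e.GPS}
\P\big(0\lra n\text{ in both }\omega_0\text{ and }\omega_t\big)\le C\,t^{-\gamma}\,\alpha(n)^2
\qquad\text{for all }n\ge1\text{ and }0<t\le1\,.
\end{equation}
The martingale construction of $\mu$ is that of \cite{HPS}. We then read off the sampling statements from identity (\ref{e.Campbell}) below, which avoids coupling the sampled times to their finite approximations.

\begin{lemma}[Existence of the local time]\label{l.mu}
There is a random measure $\mu$ such that, almost surely, $\mu_r(I)\to\mu(I)$ for all bounded intervals $I$ simultaneously. For each such $I$, the convergence also holds in $L^2$.
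\end{lemma}

\begin{proof}
For a local function $g$, we have $\pi(g\,P_tg)=\sum_Se^{-t|S|}\pi(g\chi_S)^2$. Replacing $g$ by its conditional expectation given the bits of $B_r$ only deletes terms from this sum. Take $g=\one\{0\lra n\}/\alpha(n)$ and let $n\to\infty$. Then (\ref{e.M}) and (\ref{e.GPS}) yield $\pi(M_r\,P_tM_r)\le Ct^{-\gamma}$ for $0<t\le1$. Integrating,
\begin{equation}\label{e.second}
\E\big(\mu_r(I)^2\big)\le C'\,|I|^{2-\gamma}\qquad\text{for all $r$ and all intervals with }|I|\le1\,.
\end{equation}
The conditional mean of $M_{r+1}$ under $\pi$, given the bits of $B_r$, is $M_r$, and distinct bits evolve independently. So, for any bounded interval $I$, the sequence $\mu_r(I)$ is a martingale for the filtration generated by the trajectories of the bits of $B_r$. By (\ref{e.second}) it is bounded in $L^2$, and thus converges almost surely and in $L^2$.

For rational $q\ge0$, let $L(q):=\lim_r\mu_r[0,q]$. For positive integers $T$ and $n$, (\ref{e.second}) gives
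\[
\E\sum_{k=1}^{Tn}\Big(L\big(\tfrac kn\big)-L\big(\tfrac{k-1}n\big)\Big)^2\le C'\,T\,n^{\gamma-1}\,,
\]
which tends to $0$ as $n\to\infty$. Hence the non-decreasing function $L$ almost surely has no jumps, and extends continuously to $[0,\infty)$. By monotonicity, $\mu_r[0,s]\to L(s)$ for all $s$ simultaneously. We take $\mu:=\dd L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.typical}]
Let $f$ be the indicator of a cylinder event. On $[0,T]$, the map $s\mapsto f(\omega_s)$ is a step function with finitely many steps. By Lemma~\ref{l.mu}, the integrals $\int_0^Tf(\omega_s)\,\mu_r(\dd s)$ therefore converge almost surely to $\int_0^Tf(\omega_s)\,\mu(\dd s)$. They are bounded in $L^2$, so their means converge too. Once $f$ is determined by $B_r$, these means equal $T\,\pi(fM_r)=T\cdot\IIC(f)$. Thus
\begin{equation}\label{e.Campbell}
\E\int_0^Tf(\omega_s)\,\mu(\dd s)=T\cdot\IIC(f)\,.
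\end{equation}
In particular, $\E\,\mu[0,T]=T$.

For (a), note that the process is mixing, by (\ref{e.gap}) and the Markov property, and that the construction of $\mu$ commutes with time shifts. The ergodic theorem, applied to the sequence $\int_k^{k+1}f(\omega_s)\,\mu(\dd s)$, together with monotonicity in $T$, gives
\[
\frac1T\int_0^Tf(\omega_s)\,\mu(\dd s)\longrightarrow\IIC(f)\qquad\text{almost surely.}
\]
This holds simultaneously for the countably many choices of $f$, including $f=1$. Taking ratios proves (a).

In (b), the size-biasing weight is $\mu[0,T]/T$. Its numerator cancels the normalization in the law of the sampled time, so the mean of $f$ at that time is $T^{-1}$ times the left-hand side of (\ref{e.Campbell}).

In (c), the Palm expectation of $f(\omega_0)$ is by definition \cite[Chapter 11]{Kallen}
\[
\E\sum_{s\in\Pi\cap[0,1]}f(\omega_s)\Big/\E\,\big|\Pi\cap[0,1]\big|\,.
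\]
Conditioning on $\omega$ turns the sum into $\int_0^1f(\omega_s)\,\mu(\dd s)$ and the count into $\mu[0,1]$. By (\ref{e.Campbell}), the ratio is $\IIC(f)$.
\end{proof}

\end{document}
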